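\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\Gr}{\mathcal Y}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\erfc}{erfc}

\title{Rattling in lattice diffusion equations with hysteresis\\
without a priori assumptions on the pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the lattice heat equation with a relay that switches from $h_1$ to $-h_2$ and with initial data $-cn^2$. Gurevich and Tikhomirov found the density and the speed of the resulting rattling pattern under assumptions on infinitely many switchings. For every $h_1>2c>0$ and all sufficiently small $h_2\ge0$, we remove all these assumptions. We prove that a switching node $n$ switches at the moment $a_*n^2+O(n)$ and that $nh_1/(h_1+h_2)+O(1)$ of the first $n$ nodes switch. For $h_2=0$, we also find the second term, of order $\sqrt n$, of the switching moments. For arbitrary $h_2$, we show that the two asymptotic formulas hold if and only if no node switches more than a bounded distance behind the front.
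\end{abstract}

\textbf{Key words.} Lattice dynamics, hysteresis, rattling, obstacle problem, blow-up.

\textbf{AMS subject classification.} 34K31, 47J40, 35B36, 35R35, 37L60.

\section{Introduction}

Diffusion equations with a relay at every spatial point go back to the model of bacterial rings of Hoppensteadt and J\"ager~\cite{HJ}. The prototype equation $v_t=v_{xx}+\cH(v)$ is well posed while the solution meets the threshold of the relay transversally~\cite{GST}. For nontransverse data, solutions with a phase interface do not exist~\cite{ATU}. To describe what happens near a quadratic tangency, Gurevich and Tikhomirov~\cite{GT17,GT18} discretized the spatial variable. Once the grid size is scaled out, their problem reads
\begin{equation}\label{eqProblem}
\dot u_n=\Delta u_n+\cH(u_n),\quad t>0,\qquad u_n(0)=-cn^2,\qquad n\in\mathbb Z.
\end{equation}
Here $\Delta u_n=u_{n-1}-2u_n+u_{n+1}$. The relay $\cH(u_n)$ equals $h_1$ before the first moment $t_n$ at which $u_n$ vanishes, and $-h_2$ from this moment on. Throughout the paper,
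$$
h_1>2c>0,\qquad h_2\ge0.
$$

Let $\cK=\{n:t_n<\infty\}$ be the set of \emph{switching nodes} and let $p(n)=\#(\cK\cap[1,n-1])$. The computations in~\cite{GT17,GT18} show a fine mixture of switching and nonswitching nodes, called \emph{rattling}. They led to the conjectures
\begin{gather}
\lim_{n\to\infty}\frac{p(n)}n=p_*:=\frac{h_1}{h_1+h_2},\label{eqConj1}\\
t_n=an^2+\begin{cases}O(\sqrt n)&\text{if }h_2=0,\\ O(n)&\text{if }h_2>0,\end{cases}
\qquad n\in\cK,\ n\to\infty.\label{eqConj2}
\end{gather}

Two results are known, both conditional. For $h_2=0$, it is proved in~\cite{GT18} that all nodes switch and~\eqref{eqConj2} holds, provided that a sufficiently long initial series of switchings obeys this estimate. That hypothesis has to be checked numerically for each value of $h_1/c$. For $h_2\ge0$, the main theorem of~\cite{GT17} assumes that $t_n=an^2+O(n)$, that the switching moments are well separated, and that $\cK$ is quasi-uniform. It deduces~\eqref{eqConj1} and identifies $a$ as an explicit number $a_*=a_*(h_1/c)$. To our knowledge, neither conjecture has been proved for any $h_2>0$.

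Our main result, Theorem~\ref{thMain}, proves both conjectures for every $h_1>2c$ and all sufficiently small $h_2\ge0$, with no hypothesis on the solution. It also sharpens~\eqref{eqConj1} to $p(n)=p_*n+O(1)$ and, for $h_2=0$, gives the coefficient of $\sqrt n$ in~\eqref{eqConj2}. For large $h_2$, we do not prove the conjectures unconditionally. However, Theorem~\ref{thCriteria} replaces the three assumptions of~\cite{GT17}, for every $h_2$, by a single weaker one that is also necessary, and it yields the sharper conclusion.

The main difficulty is that many nodes left behind by the front could switch later and almost simultaneously. We compare $u_n$ with a self-similar solution of an obstacle problem, which is the continuum limit predicted in~\cite[Section~1]{GT18}, and blow up the difference at the front. The limit problem obeys an estimate with the explicit constant $2^{-4/3}$. Because this constant is less than $1/2$, for small $h_2$ we can construct stationary barriers that keep the skipped nodes below the threshold forever. The representation of $u_n$ by the Green function and the expansions of $u_n(t_n)$ and $\nabla u_n(t_n)$, which we refine, come from~\cite{GT17,GT18}. One-sided bounds for time increments were used for the transverse continuous problem in~\cite{ATU}. A Stefan-type limit of a different hysteretic lattice was derived in~\cite{HH}.

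Section~\ref{secSetting} contains the notation and the self-similar solution. The results are stated in Section~\ref{secMain} and discussed in Section~\ref{secDiscussion}. Section~\ref{secElementary} collects consequences of the maximum principle. Sections~\ref{secMacro} and~\ref{secFront} treat the parabolic scale and the vicinity of the front, respectively. The two theorems are proved in Sections~\ref{secCriteria} and~\ref{secProof}. Appendix~\ref{secAppendix} lists the properties of the discrete Green function that we use.

\section{Setting of the problem}\label{secSetting}

Dividing $u_n,c,h_1,h_2$ by $h_1$ does not change the switching moments. In all proofs, we therefore take
$$
h_1=1,\qquad h:=h_2,\qquad L:=1+h,\qquad \lambda:=1-2c\in(0,1),
$$
and keep $c$ fixed. We write $\nabla u_n=u_{n+1}-u_n$. The discrete heat kernel $P_n(t)$ and the Green function $\Gr_n(t)=\int_0^tP_n$ are recalled in Appendix~\ref{secAppendix}. Their continuous counterparts, extended by zero to $t\le0$, are
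$$
\Gamma(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t},\qquad Y(x,t)=\int_0^t\Gamma(x,\sigma)\,d\sigma.
$$
The symbol $*$ denotes convolution in space and time.

\begin{proposition}[{\cite[Theorem 2.1 and Section 5]{GT17}}]\label{prKnown}
Problem~\eqref{eqProblem} has a unique solution of at most exponential growth in $n$. It is even in $n$, finitely many nodes switch on each bounded time interval, and
\begin{equation}\label{eqSol}
u_n(t)=-cn^2+\lambda t-L\sum_{t_k<t}\Gr_{n-k}(t-t_k).
\end{equation}
Moreover, $u_n\le0$, $-L\le\dot u_n\le\lambda$, $|\Delta u_n|\le L+1$, and $|\nabla u_k(t_k)|\le L+1$ for $k\in\cK$.
\end{proposition}

Let $w_n$ be the left derivative of $u_n$. Set $H_n(t)=1$ for $t\le t_n$ and $H_n(t)=-h$ for $t>t_n$. Then
\begin{equation}\label{eqw}
w_n(t)=\Delta u_n(t)+H_n(t)=\lambda-L\sum_{t_k<t}P_{n-k}(t-t_k),\qquad w_k(t_k)\ge0\quad(k\in\cK).
\end{equation}

\begin{definition}
The \emph{front} is $r(t)=\max\{k:t_k\le t\}$. The \emph{delay} of a switching node $k\ge0$ is $r(t_k)-k$. If it is zero, we call $k$ and $t_k$ \emph{leading}. A node $m$ is a \emph{hole} at the moment $t$ if $0<m<r(t)$ and $t_m>t$. A hole is \emph{pending} if $t_m<\infty$. The number of pending holes at the moment $t$ is denoted by $\cB(t)$.
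\end{definition}

The number of holes and $\cB$ can increase only at leading moments. If all delays are at most $D$, then $\cB\le D$.

Next, we introduce the self-similar solution. Let $a=a_*$ be the unique positive root of
\begin{equation}\label{eqa}
\int_0^\infty e^{-y-ay^2}\,dy=1-\frac{2c}{h_1},
\end{equation}
and set $s(t)=\sqrt{t/a}$,
$$
W(x,t)=\lambda\left(1-\frac{\erfc(|x|/(2\sqrt t))}{\erfc(1/(2\sqrt a))}\right)_+,\qquad
U(x,t)=-cx^2+\int_0^tW(x,\sigma)\,d\sigma.
$$
Equation~\eqref{eqa} says that $W_x(s(t)+0,t)=s'(t)$, so $W$ is a classical similarity solution of a Stefan problem. In other words, $W_t-W_{xx}=-\mu_*$, where $\mu_*$ is the image of the Lebesgue measure under $y\mapsto(y,ay^2)$. Hence
\begin{equation}\label{eqU}
W=\lambda-\Gamma*\mu_*,\qquad U=-cx^2+\lambda t-Y*\mu_*,\qquad U_t-U_{xx}=\one_{\{|x|>s(t)\}}.
\end{equation}
For $|x|<s(t)$, we have $U_{xx}=0$, and $U$ is even with $U(0,t)=0$. Thus $U=0$ there. For $|x|>s(t)$, we have $-1\le U_{xx}\le-2c$ and $-C/t\le W_{xx}\le0$. Consequently,
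\begin{equation}\label{eqUbounds}
-\tfrac12(|x|-s)_+^2\le U\le-c(|x|-s)_+^2,\qquad 0\le W\le s'\cdot(|x|-s)_+.
\end{equation}
The equality $U_x(1,a)=0$ reads
\begin{equation}\label{eqG}
2c+\int_{-1}^1G(y)\,dy=0,\qquad G(y):=Y_x(1-y,a(1-y^2))=-\frac12\erfc\sqrt{\frac{1-y}{4a(1+y)}}.
\end{equation}
This is one of the equations that determine $a_*$ in~\cite{GT17}, so the two definitions agree.

\section{Main results}\label{secMain}

\begin{theorem}\label{thMain}
For any $h_1>2c>0$, there exists $\bar h>0$ with the following properties.
\begin{enumerate}
\item If $0\le h_2\le\bar h$, then, as $n\to\infty$,
\begin{equation}\label{eqMain}
t_n=a_*n^2+O(n)\quad(n\in\cK),\qquad p(n)=\frac{h_1}{h_1+h_2}\,n+O(1).
\end{equation}
\item If $h_2=0$, then every node switches and $t_n=a_*n^2-b_*\sqrt n+o(\sqrt n)$, where
$$
b_*=-\zeta(-\tfrac12)\sqrt{\frac{2a_*}{\pi}}\left(\int_{-1}^1\sqrt{|y|}\;\Gamma(1-y,a_*(1-y^2))\,dy\right)^{-1}>0
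$$
and $\zeta$ is the Riemann zeta function.
\end{enumerate}
\end{theorem}

The second theorem places no restriction on $h_2$.

\begin{theorem}\label{thCriteria}
Let $h_1>2c>0$ and $h_2\ge0$.
\begin{enumerate}
\item Relations~\eqref{eqMain} hold if and only if the delays are bounded.
\item The following are equivalent:
\begin{enumerate}
\item $p(n)/n\to p_*$;
\item $t_n/n^2\to a_*$ as $n\to\infty$ in $\cK$ outside a set of density zero;
\item $\cB(t)=o(\sqrt t)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\section{Discussion}\label{secDiscussion}

\subsection{Comparison with the earlier hypotheses}

Theorem 3.1 in~\cite{GT17} requires the quasi-uniformity of $\cK$ and both of the following conditions:
\begin{enumerate}
\item[(I)] $|t_k-a'k^2|\le A|k|$ for all $k\in\cK$, with some $a',A>0$;
\item[(II)] $t_n-t_k\ge\ep_0(n^2-k^2)$ for $n,k\in\cK$ with $|k|<n$ and $n>N_0$, with some $\ep_0,N_0>0$.
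\end{enumerate}
Either condition alone bounds the delays. Indeed, let $n=r(t_k)>k\ge0$, so that $t_n\le t_k$. Then (I) gives $n-k\le A/a'$, while (II) gives $n\le N_0$. By Theorem~\ref{thCriteria}, each of (I) and (II) therefore implies~\eqref{eqMain}. Quasi-uniformity then follows from~\cite[Lemma 4.1]{GT17}.

\subsection{Sharpness and open questions}

For $h_2>0$, the remainder $O(1)$ in~\eqref{eqMain} cannot tend to a limit, since $p(n)$ is an integer and $0<p_*<1$. Since $b_*>0$, the remainder $O(\sqrt n)$ in~\eqref{eqConj2} is optimal.

The number $\bar h$ comes from a compactness argument and is not explicit. Whether the delays are bounded for all $h_2$ remains open. We also do not prove the eventual periodicity of $\cK$, which is observed in~\cite{GT17} for rational $h_2/h_1$.

\section{Elementary estimates}\label{secElementary}

The results of this section hold for every $h\ge0$.

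\begin{lemma}\label{lLeading}
\begin{enumerate}
\item At any moment $t$, at most two nodes greater than $r(t-0)$ switch.
\item If $k$ and $k+j$ are leading, $j>0$, then $cj(j-1)\le t_{k+j}-t_k$.
\item Let $\cB\le K$ on $[0,t'')$. Then all but at most $2K+1$ of the nonnegative nodes that switch in $[t',t'')$ lie in the convex hull of the leading nodes that switch in $[t',t'')$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eqw},
\begin{equation}\label{eqConcave}
\Delta u_n(t)=w_n(t)-1\le-2c\qquad\text{for }n>r(t-0).
\end{equation}
Since $u\le0$, this gives item 1. For a leading $k$, it also gives $u_{k+j}(t_k)\le-cj(j-1)$, and item 2 follows from $\dot u_{k+j}\le1$.

Let $t^\circ$ be the first leading moment in $[t',t'')$. An exceptional node in item 3 is smaller than $r(t^\circ)$. Hence it is a pending hole just before $t'$, or a pending hole at $t^\circ$, or the second node allowed by item 1 at $t^\circ$. If $t^\circ$ does not exist, only the first case occurs.
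\end{proof}

Set $d=(2c)^{-1/2}>1$ and
$$
z_n(t)=u_n(t)-U(n,t),\qquad Z(t)=\sup\{|z_n(t')|:\ t'\le t,\ |n|\ge s(t')\}.
$$
Let $Z_0(t)$ be the same supremum restricted to the strip $s(t')\le|n|\le s(t')+d$. Clearly, $|z_n(t)|\le(L+1)t$.

\begin{lemma}\label{lCompare}
We have $z_n\le1/2$, $r(t)\le s(t)+d$, $Z(t)\le Z_0(t)+C\ln(1+t)$, and
\begin{equation}\label{eqIncrement}
z_n(t'')-z_n(t')\le Z(t')+\tfrac12\qquad\text{for all }n\in\mathbb Z,\ t''\ge t'\ge0.
\end{equation}
\end{lemma}
\begin{proof}
For $|n|\ge s(t)+1$, the quantity $\Delta U(n,t)$ is a symmetric average of $U_{xx}=W-1$ over $[n-1,n+1]$. Therefore,
\begin{equation}\label{eqResidual}
0\le U_t(n,t)-\Delta U(n,t)-1\le C/(1+t),
\end{equation}
and $z$ is a subsolution of the discrete heat equation there. For $|n|\le s(t)+1$, we have $z_n\le-U\le1/2$. By the maximum principle, $z\le1/2$ everywhere. Now~\eqref{eqUbounds} shows that $u_n<0$ for $|n|>s+d$. In that region, $|\dot z_n-\Delta z_n|\le C/(1+t)$, which gives the bound for $Z$.

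If $|n|\ge s(t')$, then~\eqref{eqIncrement} is clear. Since $H_n$ is nonincreasing, $y_n(t)=u_n(t+t''-t')-u_n(t)$ is a subsolution. For $s(t)\le|n|<s(t)+1$ and $t\le t'$, we have $y_n(t)\le-u_n(t)\le Z(t')+1/2$. By the maximum principle, this bound for $y_n(t)$ also holds for $|n|<s(t)$. As $U$ vanishes there, we obtain~\eqref{eqIncrement}.
\end{proof}

\begin{lemma}\label{lw}
For $n\ge0$ and $1\le\rho\le\sqrt t/2$,
$$
w_n(t)+L\sum_{t-\rho^2\le t_k<t}P_{n-k}(t-t_k)\le C\,\frac{Z(t)+1}{\rho^2}+\frac{C\rho}{\sqrt t}\,e^{(n-s(t))/\rho}.
$$
\end{lemma}
\begin{proof}
By~\eqref{eqw} and the semigroup property, the left-hand side is at most $\sum_mP_{n-m}(\sigma)w_m(t-\sigma)$ for every $\sigma\in[\rho^2,2\rho^2]$. Fix a smooth probability density $\eta$ supported in $(1,2)$ and set $g_m(\sigma)=\rho^{-2}\eta(\sigma/\rho^2)P_{n-m}(\sigma)$. It suffices to estimate
$$
\sum_m\int g_m(\sigma)\dot z_m(t-\sigma)\,d\sigma+\sum_m\int g_m(\sigma)W(m,t-\sigma)\,d\sigma.
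$$
Apply~\eqref{eqIncrement} on each component of each superlevel set of $g_m$. This bounds the first sum by $(Z(t)+1)\sum_m\int|g_m'|$, which is at most $C(Z(t)+1)\rho^{-2}$ by~\eqref{eqA1}. In the second sum, \eqref{eqUbounds} gives $W(m,t-\sigma)\le C\rho\,t^{-1/2}e^{(|m|-s(t))/\rho}$. It remains to use $\sum_mP_m(\sigma)e^{m/\rho}=e^{2\sigma(\cosh(1/\rho)-1)}\le C$.
\end{proof}

\section{Asymptotics on the parabolic scale}\label{secMacro}

From now on, we work with sequences of solutions in which $h$ may vary but stays bounded. The index of the sequence is omitted.

\begin{proposition}\label{prMacro}
Consider a sequence of solutions and a sequence $R\to\infty$. Assume one of the following:
\begin{enumerate}
\item[$(\alpha)$] $\limsup LR^{-1}\#(\cK\cap RI)\le|I|$ for every bounded interval $I$, which is automatic if $h\to0$;
\item[$(\beta)$] $\sup_{t\le MR^2}\cB(t)=o(R)$ for every $M$.
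\end{enumerate}
Then $R^{-2}u_{\lfloor Rx\rfloor}(R^2t)\to U(x,t)$ locally uniformly, and $LR^{-1}\sum_{k\in\cK}\delta_{(k/R,\,t_k/R^2)}\to\mu_*$ vaguely.
\end{proposition}
\begin{proof}
{\bf 1.} Since $u$ is even and $\dot u$, $\Delta u$ are bounded, a subsequence of the functions converges to a locally Lipschitz $\hat u$ with bounded $\hat u_t$, $\hat u_{xx}$. We may assume that the measures converge to some $\mu$. Then $\hat u\le U$ by Lemma~\ref{lCompare}, $\hat u=0$ on $\operatorname{supp}\mu$, and
$$
\hat u_t-\hat u_{xx}=1-\chi,\qquad \hat u_t=\lambda-\Gamma*\mu\quad\text{a.e.},
$$
where $\chi$ is the bounded function given by $\chi(x,t)\,dx=\mu(dx\times[0,t))$.

It suffices to prove that $\hat u_t\ge0$. Indeed, in that case $\chi=0$ on $\{\hat u<0\}$. So $U-\hat u$ is a subsolution of the heat equation wherever it is positive, and it vanishes at $t=0$. Hence $\hat u=U$ and $\mu=\mu_*$.

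{\bf 2.} Assume $(\alpha)$, so that $\chi\le1$. Set $\bar u(x,t)=\sup_{\theta\ge0}\hat u(x,(t-\theta)_+)$. Each function $f$ under the supremum satisfies $f_t-f_{xx}\le1$. Hence $\bar u_t-\bar u_{xx}\le1$ in the sense of measures. The function $\bar u$ is Lipschitz in $t$ and semiconvex in $x$. Thus $\bar u_t$ and the absolutely continuous part of $\bar u_{xx}$ vanish a.e. on $\{\bar u=0\}$. Since $\chi=0$ on $\{\bar u<0\}$, we obtain
$$
\bar u_t-\bar u_{xx}\le\one_{\{\bar u<0\}}\le1-\chi.
$$
By the maximum principle, $\bar u\le\hat u$. This means that $\hat u$ is nondecreasing in $t$.

{\bf 3.} Assume $(\beta)$. We adapt the classical proof of the maximum principle for potentials~\cite{Landkof}. Along a subsequence, the sets of points $(k/R,t_k/R^2)$ with leading $k$ converge locally to a closed set $\mathcal E$. By Lemma~\ref{lLeading},
\begin{equation}\label{eqHolder}
c|x-x'|^2\le|t-t'|\quad\text{for }(x,t),(x',t')\in\mathcal E,
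\end{equation}
and $\mu$ is carried by $\mathcal E$ and its mirror image. By~\eqref{eqw} and~\eqref{eqA2}, we have $\Gamma*\mu\le\lambda$ on $\operatorname{supp}\mu$.

Let $\Gamma^\delta=\Gamma\one_{\{t<\delta\}}$ and fix $M$. By Egorov's theorem, there is a compact set $F\subset\operatorname{supp}\mu$ that carries all but an arbitrarily small part of $\mu(\{t\le M\})$ and on which $\Gamma^\delta*\mu\to0$ uniformly as $\delta\to0$. Let $\mu_F$ be the restriction of $\mu$ to $F$. Given any $(x,t)$, let $(x',t')$ be the latest point of $F\cap\mathcal E$ with $t'\le t$, if there is one. For all earlier points $(y,\sigma)\in\mathcal E$, inequality~\eqref{eqHolder} gives
$$
\Gamma(x-y,t-\sigma)\le(t'-\sigma)^{-1/2}\le C\,\Gamma(x'-y,t'-\sigma).
$$
The mirror image is treated in the same way, and $\mu$ has no atoms. Hence $\Gamma^\delta*\mu_F\to0$ uniformly on the whole plane, and $\Gamma*\mu_F$ is continuous. This potential solves the heat equation outside $F$, vanishes for $t\le0$, and is at most $\lambda$ on $F$. So it is at most $\lambda$ everywhere. Exhausting $\mu$ by such sets $F$, we get $\Gamma*\mu\le\lambda$.
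\end{proof}

\section{Asymptotics near the front}\label{secFront}

We call a sequence of solutions \emph{regular} if either $h\to0$, or all its terms equal one solution with bounded $\cB$. Proposition~\ref{prMacro} applies to a regular sequence with any $R\to\infty$. Our first goal is the following estimate.

\begin{proposition}\label{prFront}
Consider a regular sequence, moments $T\to\infty$, and numbers $1\le K=o(\sqrt T)$ such that $\cB\le K$ on $[0,T)$. Then
$$
Z(T)=O(K^{3/2}T^{1/4}),\qquad s(T)-r(T)=O(K).
$$
\end{proposition}

\subsection{Blow-up}

In Lemmas~\ref{lLocal}--\ref{lTheta}, we consider a regular sequence, moments $T\to\infty$, and numbers $K,N\ge1$. We set $\gamma=s'(T)$ and $\ell=\sqrt{N/\gamma}$, and we assume that
\begin{equation}\label{eqSetting}
\cB\le K\text{ on }[0,T),\qquad K=O(N),\qquad N=o(\sqrt T),\qquad Z(T)=O(N\ell).
\end{equation}
Thus $s$ advances by about $N$ in time $\ell^2$, and $N\ll\ell\ll\sqrt T$. We use the variables
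$$
x_n=\frac{n-s(T)}\ell,\qquad \tau(t)=\frac{t-T}{\ell^2}\le0.
$$
Constants may depend on the sequence, but not on its index. We pass to subsequences freely.

\begin{lemma}\label{lLocal}
Let $t\in[T/2,T]$. Then
\begin{equation}\label{eqMajorant}
w_n(t)\le\frac{CN}\ell\left(1+\frac{|n-s(t)|}\ell\right)^{-3/2}\qquad\text{for }0\le n\le s(t)+2\ell.
\end{equation}
If $t$ is leading, then $|r(t)-s(t)|\le CN$.
\end{lemma}
\begin{proof}
Lemma~\ref{lw} with $\rho=\ell(1+|n-s(t)|/\ell)^{3/4}$ gives~\eqref{eqMajorant}. Let $t$ be leading, $n=\lceil s(t)+\ell\rceil$, and $j=n-r(t)$. Between $r(t)$ and $n$, we have $\Delta u\le-1+CN/\ell$. Hence
$$
(1-CN/\ell)\,\frac{j(j-1)}2\le-u_n(t)\le\frac{(\ell+1)^2}2+Z(T).
$$
This gives $j\le\ell+CN$, that is, $s(t)-r(t)\le CN$. The opposite bound is in Lemma~\ref{lCompare}.
\end{proof}

Combining this with Lemma~\ref{lLeading}, we obtain, for $\ell^2\le\theta\le T/2$,
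\begin{equation}\label{eqCount}
\begin{gathered}
\text{the number of nodes $k\ge0$ with $t_k\in[T-\theta,T)$ is at most $C\gamma\theta$,}\\
\text{and all but $2K+1$ of them satisfy $|k-s(T)|\le C\gamma\theta$.}
\end{gathered}
\end{equation}
In particular, we may assume that
$$
\frac LN\sum_{t_k<T}\delta_{(x_k,\tau(t_k))}\to\nu\quad\text{vaguely},
$$
where $\nu$ is carried by $\{x\le0,\ \tau\le0\}$ and $\nu(\{\tau\ge-M\})\le C(1+M)$.

\begin{lemma}\label{lLimit}
There is a bounded continuous function $\hat z\le0$ on $\{x\ge0,\ \tau\le0\}$ with the following properties.
\begin{enumerate}
\item For $x>0$, we have $\hat z_\tau=\hat z_{xx}$, and $q:=-\hat z_x$ satisfies
\begin{equation}\label{eqFlux}
q_\tau=\tfrac12+\Gamma_x*\nu\le\tfrac12.
\end{equation}
The function $q$ is bounded on bounded time intervals, and $q(0,\tau):=q(+0,\tau)$ exists for every $\tau$.
\item If $(x_n,\tau(t))\to(x,\tau)$ and $n\ge s(T)-O(N)$, then $z_n(t)/(N\ell)\to\hat z(x,\tau)$.
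\item If $(x_n,\tau(t))\to(-x,\tau)$ with $x>0$, then $\limsup\,\ell w_n(t)/N\le\hat z_{xx}(x,\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf 1.} Fix $X\ge1$ and $M\ge2X$. Define $w^M_n(t)$ by the sum formula in~\eqref{eqw}, keeping only the terms with $t_k<T-M\ell^2$. We claim that, uniformly in the box $|x_n|,|\tau(t)|\le X$,
\begin{equation}\label{eqOld}
\left|\nabla w^M_n/\gamma-\tfrac12\right|\le CX/\sqrt M+o(1),\qquad |\dot w_n^M|\le C\gamma/\ell.
\end{equation}
Fix a small $\ep>0$. By~\eqref{eqCount} and~\eqref{eqA1}, the nodes $k\ge0$ with $T-t_k\in[\theta,2\theta]$, where $M\ell^2\le\theta\le\ep T$, contribute to $|\nabla w_n^M|$ at most
$$
C\gamma\theta\,\frac{X\ell+\gamma\theta}{\theta^{3/2}}+\frac{CK}\theta
\le C\gamma\left(\frac{X\ell}{\sqrt\theta}+\gamma\sqrt\theta\right).
$$
The sum over dyadic $\theta$ is at most $C\gamma(X/\sqrt M+\sqrt\ep)$. The nodes $k<0$ with $T-t_k\le\ep T$ contribute at most $C\gamma\ep$. By Proposition~\ref{prMacro} with $R=\sqrt T$ and by~\eqref{eqA2}, the contribution of the remaining nodes, multiplied by $\sqrt T$, tends to
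$$
-\int_{\{\sigma<1-\ep\}}\Gamma_x(s(1)-y,1-\sigma)\,d\mu_*(y,\sigma).
$$
By the jump relation for heat potentials~\cite{Friedman}, this integral tends, as $\ep\to0$, to the mean of the two values $W_x(s(1)\pm0,1)$. That mean is $s'(1)/2=\gamma\sqrt T/2$, which proves the first estimate. The second follows by the same dyadic summation from $|\dot P_n(t)|\le Ct^{-3/2}$.

{\bf 2.} The difference $w^M-w$ is a sum of $O(N)$ heat kernels. Since $N/\ell=\gamma\ell$, estimate~\eqref{eqOld} shows that the functions $\ell w^M/N$ are uniformly Lipschitz in $(x,\tau)$ on the box. They are also bounded. Indeed, at $x=1$, the integrals of $w=W+\dot z$ and of $w^M-w$ over $[T-\ell^2,T]$ are $O(N\ell)$. So we may assume that $\ell w^M/N\to\hat w^M$ for a sequence of values $M\to\infty$ with $\nu(\{\tau=-M\})=0$. The function
$$
\hat w=\hat w^M-\Gamma*(\one_{\{\tau\ge-M\}}\nu)
$$
does not depend on $M$. By~\eqref{eqA1} and~\eqref{eqA2}, $\ell w/N\to\hat w$ in distributions. Since the kernels are positive, we also have $\limsup\ell w_n(t)/N\le\hat w(x,\tau)$ whenever $(x_n,\tau(t))\to(x,\tau)$. Let $M\to\infty$ in~\eqref{eqOld} and recall that $\nu$ is carried by $\{x\le0\}$. This gives
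\begin{equation}\label{eqReflect}
\hat w_x=\tfrac12-\Gamma_x*\nu,\qquad \hat w(-x,\tau)\le\hat w(x,\tau)-x\qquad(x>0).
\end{equation}

{\bf 3.} Consider the nodes of the box with $n\ge s(T)-O(N)$. By step 2, the functions $z/(N\ell)$ are uniformly H\"older continuous in $\tau$, and $\sum_n|w_n|=O(N)$. We have $|\Delta z_n|\le|w_n|+CN/\ell$ for $n>s(T)+d$, and $|\Delta z_n|\le C$ for the other $O(N)$ nodes. Hence $\sum_n|\Delta z_n|=O(N)$. Together with $Z(T)=O(N\ell)$, this gives $\nabla z_n=O(N)$. Item 2 now follows from the Arzel\`a--Ascoli theorem.

The limit $\hat z$ is bounded by~\eqref{eqSetting}, is nonpositive by Lemma~\ref{lCompare}, and solves the heat equation by~\eqref{eqResidual}. Since $\ell W/N\to x_+$, we have $\hat z_{xx}=\hat z_\tau=\hat w-x$ for $x>0$. For each $\tau$, this function is integrable near $x=0$. Items 1 and 3 now follow from~\eqref{eqReflect}.
\end{proof}

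The next lemma limits the number of nodes that switch almost simultaneously.

\begin{lemma}\label{lBurst}
Let $\mathcal A$ be a set of nodes $k=s(T)+O(N)$ with $t_k<T$, such that the values $\tau(t_k)$ converge uniformly to one finite limit. Then, for each $\delta>0$, all but $o(N)$ of these nodes switch within time $\delta N^2$ of the last one. Moreover, $\#\mathcal A\le K+2+o(N)$.
\end{lemma}
\begin{proof}
Let $n\in\mathcal A$ switch last. Since $w_n(t_n)\ge0$, Lemma~\ref{lw} with $\rho=\ell$ gives
$$
\sum_{k\in\mathcal A,\ t_k<t_n}P_{n-k}(t_n-t_k)\le CN/\ell.
$$
By~\eqref{eqA3}, each term with $t_n-t_k\ge\delta N^2$ is at least $c_\delta(t_n-t_k)^{-1/2}\gg1/\ell$. Hence there are $o(N)$ such terms.

Let $t$ be the first switching moment of the other nodes. All of them satisfy $u_k(t)\ge-\delta N^2$. At most $K$ of them are smaller than $r(t-0)$. By~\eqref{eqConcave} and $u\le0$, the rest lie in an interval of length $1+C\sqrt\delta N$. It remains to let $\delta\to0$.
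\end{proof}

\subsection{The limit problem}

Let $A\ge0$ and $\tau_1\le0$. We say that the limit has \emph{type $A$ up to $\tau_1$} if, for every $\tau<\tau_1$, there is $\tau_0\le\tau$ such that
$$
\hat z(0,\tau_0)=0,\qquad \nu\big((-\infty,0)\times(-\infty,\tau)\big)+\nu\big(\{0\}\times[\tau_0,\tau)\big)\le A.
$$

\begin{lemma}\label{lType}
The set $\mathcal T$ of limits of rescaled leading moments is unbounded below. The limit has type $A=\lim L(2K+2)/N$ up to $0$.
\end{lemma}
\begin{proof}
We may assume that the sets of rescaled leading moments converge locally to $\mathcal T$. Suppose that $\mathcal T$ is empty or bounded below. Then $\nu$ is finite by Lemma~\ref{lLeading}. Since $\int_0^\infty|\Gamma_x(x,\sigma)|\,d\sigma=1/2$ for $x\ne0$, equation~\eqref{eqFlux} shows that $q(1,\cdot)$ is unbounded. This is impossible for a bounded solution $\hat z$ of the heat equation.

By Lemmas~\ref{lLocal} and~\ref{lLimit}, $\hat z(0,\cdot)=0$ on $\mathcal T$. Given $\tau<0$, let $\tau_0$ be the last zero of $\hat z(0,\cdot)$ in $(-\infty,\tau]$. Take leading moments $t'$ with $\tau(t')\to\tau'<\tau_0$. Among the nodes $k\ge0$ that switch in $(t',T)$, at most $K$ are smaller than $r(t')$. The others satisfy $k=s(T)+O(N)$. By Lemma~\ref{lLimit}, their part of $\nu$ is carried by the zeros of $\hat z$ on the line $x=0$. By Lemma~\ref{lBurst}, its atom at $\tau_0$ is at most $\lim L(K+2)/N$. Adding the two parts and letting $\tau'\to-\infty$ completes the proof.
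\end{proof}

\begin{lemma}\label{lKey}
If the limit has type $A$ up to $\tau_1$, then, for $x\ge0$ and $\tau\le\tau_1$,
$$
|\hat z(x,\tau)|\le\frac{\sqrt2}{3\sqrt\pi}\,A^{3/2},\qquad q(x,\tau)\le2^{-4/3}A.
$$
\end{lemma}
\begin{proof}
We use the representations of $\hat z$ by its Dirichlet and Neumann data:
\begin{align}
\hat z(x,\tau)&=\frac x{\sqrt{4\pi}}\int_0^\infty\sigma^{-3/2}e^{-x^2/4\sigma}\,\hat z(0,\tau-\sigma)\,d\sigma,\label{eqDir}\\
\hat z(x,\tau)&=2\int_0^\infty\Gamma(y,\theta)\,\hat z(x+y,\tau-\theta)\,dy+\int_0^\theta\frac{q(x,\tau-\sigma)}{\sqrt{\pi\sigma}}\,d\sigma\qquad(\theta>0).\label{eqNeu}
\end{align}

{\bf 1.} Let $\tau<\tau_1$, let $\tau_0$ be as in the definition of the type, and set $\theta=\tau-\tau_0$, $q_0=q(0,\tau_0)$. By~\eqref{eqDir}, the ratio $-\hat z(y,\tau_0)/y$ is nonincreasing in $y$. Hence $\hat z(y,\tau_0)\ge-q_0y$.

Integrate~\eqref{eqFlux} over $(\tau_0,\tau_0+\sigma)$, where $0<\sigma\le\theta$, and let $x\to0$. Each unit of mass of $\nu$ lowers $q$ by at most $1/2$. The mass on $\{0\}\times(-\infty,\tau_0)$ contributes nothing, by dominated convergence and the linear growth of $\nu$. Thus
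$$
q(0,\tau_0+\sigma)\ge q_0+(\sigma-A)/2.
$$
Substitute both bounds into~\eqref{eqNeu} with $x=0$. The terms with $q_0$ cancel, and
$$
\hat z(0,\tau)\ge\frac1{\sqrt\pi}\left(\frac23\theta^{3/2}-A\theta^{1/2}\right)\ge-\frac{\sqrt2}{3\sqrt\pi}A^{3/2}.
$$
By~\eqref{eqDir}, the same bound holds for $x>0$.

{\bf 2.} Let $x>0$ and $Q=q(x,\tau)>0$. By~\eqref{eqFlux}, $q(x,\tau-\sigma)\ge Q-\sigma/2$. Now~\eqref{eqNeu} with $\theta=2Q$ gives
$$
0\ge\hat z(x,\tau)\ge-\frac{\sqrt2}{3\sqrt\pi}A^{3/2}+\frac2{3\sqrt\pi}(2Q)^{3/2},
$$
that is, $Q\le2^{-4/3}A$. Letting $\tau\to\tau_1$ and then $x\to0$ covers the boundary cases.
\end{proof}

The bound for $q$ will be used on the lattice through the quantity
$$
\Theta_m(t)=\max_{-m\le j<m}\ \sum_{j<n<m}\frac{n-j}{m-j}\,w_n(t).
$$
It measures how far a stationary solution must be tilted at $m$ in order to lie above $u(t)$ on $[-m,m]$.

\begin{lemma}\label{lTheta}
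If $m=s(T)+o(\ell)$, $\tau(t)\to\tau$, and $\hat z(0,\tau)=0$, then $\limsup\Theta_m(t)/N\le q(0,\tau)$.
\end{lemma}
\begin{proof}
Let $j$ realize the maximum, and let $(m-j)/\ell\to X\in[0,\infty]$. A node $n<0$ has weight at most $(m-|n|)/(2m)$. By~\eqref{eqMajorant}, these nodes contribute at most $CN\sqrt{\ell/m}=o(N)$. For $n\ge0$, we use item 3 of Lemma~\ref{lLimit} and Fatou's lemma with the majorant~\eqref{eqMajorant}. If $0<X<\infty$, this gives
$$
\limsup\frac{\Theta_m(t)}N\le\int_0^X\left(1-\frac xX\right)\hat z_{xx}(x,\tau)\,dx=q(0,\tau)+\frac{\hat z(X,\tau)}X\le q(0,\tau).
$$
If $X=\infty$, the integral equals $q(0,\tau)$. If $X=0$, it equals $0\le q(0,\tau)$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Proposition~\ref{prFront}]
Suppose that $Z(T)/(K^{3/2}T^{1/4})\to\infty$ along a subsequence. By Lemma~\ref{lCompare}, $Z(T)\sim Z_0(T)$. Replace $T$ by the moment at which $Z_0(T)$ is attained. The ratio still tends to infinity, and now $|z_n(T)|\sim Z(T)$ for some $n\in[s(T),s(T)+d]$. Since $Z(T)\le CT$, we still have $T\to\infty$. Hence $Z(T)=o(T)$ by Proposition~\ref{prMacro}.

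Choose $N=(\gamma Z(T)^2)^{1/3}$, so that $N\ell=Z(T)$. Then~\eqref{eqSetting} holds, $K/N\to0$, and $|\hat z(0,0)|=1$. However, Lemmas~\ref{lType} and~\ref{lKey} with $A=0$ give $\hat z\equiv0$. This contradiction proves the first estimate.

Consequently, \eqref{eqSetting} holds with $N=K$. By Lemma~\ref{lType}, every subsequence has a further subsequence with leading moments $t\le T$ such that $T-t=O(\ell^2)$. Lemma~\ref{lLocal} now gives the second estimate.
\end{proof}

Arguing by contradiction, we obtain a uniform version. For each $K$, there is $C_K$ such that, for all sufficiently small $h$,
\begin{equation}\label{eqUniform}
\cB\le K\text{ on }[0,T)\quad\Longrightarrow\quad |r(t)-s(t)|\le C_K\text{ on }[0,T].
\end{equation}
If $K$ is fixed, Proposition~\ref{prFront} also allows us to take $N=1$ in~\eqref{eqSetting}. The limit then resolves individual switchings.

\begin{lemma}\label{lAtom}
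Let $h\to0$, $T\to\infty$, and $\cB\le K$ on $[0,T)$ with $K$ fixed. Take $N=1$. Along a subsequence, there are a fixed integer $A\ge1$, nodes $k=s(T)+O(1)$, and moments $t<T$ with $T-t=O(\ell^2)$ such that
\begin{enumerate}
\item $\nabla u_{k-1}(t)\ge-o(1)$;
\item at least $A-1$ nodes $n\in[k-O(1),k)$ satisfy $t_n\ge t$;
\item $\Theta_m(t)\le2^{-4/3}A+o(1)$ whenever $m=s(T)+o(\ell)$.
\end{enumerate}
If the delays are uniformly bounded, then $\nu$ is carried by the zeros of $\hat z$ on $x=0$, its largest atom in $\{\tau<0\}$ has mass $A$, and $q\le2^{-4/3}A$ everywhere.
\end{lemma}
\begin{proof}
The measure $\nu$ is a locally finite sum of unit masses. By a diagonal argument, each of them comes from a sequence of nodes $k$ for which $s(T)-k$ either is bounded or tends to infinity. The proof of Lemma~\ref{lType} shows that at most $K$ masses are of the second kind. Choose $\tau_1$ earlier than all of these. If there are none, as is the case for bounded delays, choose $\tau_1=0$.

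Before $\tau_1$, the measure $\nu$ consists of atoms at zeros of $\hat z(0,\cdot)$. They occur arbitrarily early, and their masses are integers not exceeding $K+2$. Let $A$ be the largest of these masses. Then the limit has type $A$ up to $\tau_1$.

Consider $A$ nodes that form such an atom. Let $k$ be the largest of them and $t$ their first switching moment. Item 2 is clear. By Lemma~\ref{lBurst}, $t_k-t\to0$. Hence $\nabla u_{k-1}(t)\ge u_k(t)\ge-o(1)$. The remaining assertions follow from Lemmas~\ref{lKey} and~\ref{lTheta}.
\end{proof}

\section{Proof of the criteria: Theorem~\ref{thCriteria}}\label{secCriteria}

{\bf 1.} We saw in Section~\ref{secDiscussion} that~\eqref{eqMain} bounds the delays. Conversely, let the delays be bounded. Then $\cB$ is bounded, and Proposition~\ref{prFront} gives $r(t)=s(t)+O(1)$. Hence the gaps in $\cK$ are bounded and $k=s(t_k)+O(1)$ for $0\le k\in\cK$. Thus $t_k=ak^2+O(|k|)$.

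{\bf 2.} To estimate $p(n)$, we refine the expansion of the gradient from~\cite[Section~7]{GT17}. For $0<n\in\cK$, Proposition~\ref{prKnown} gives
$$
2cn+L\sum_{t_k<t_n}\nabla\Gr_{n-k}(t_n-t_k)=O(1).
$$
Set $j=n-|k|$ and fix a large $j_0$. By step 1 and~\eqref{eqA4}, the terms with $j<j_0$ contribute $O(1)$. For $j\ge j_0$, the difference $t_n-t_k=a(n^2-k^2)+O(n)$ is comparable to $nj$. By~\eqref{eqA4} and the bound $|Y_{xt}|\le C\min\{|x|t^{-3/2},|x|^{-1}t^{-1/2}\}$,
$$
\nabla\Gr_{n-k}(t_n-t_k)=G(k/n)+O\big((nj)^{-1/2}\big).
$$
These errors sum to $O(1)$.

Set $E(x)=L\,\#(\cK\cap(0,x])-x$ for $x\ge0$ and extend $E$ as an odd function. Using~\eqref{eqG}, we obtain $\int_{-n}^nG(x/n)\,dE(x)=O(1)$. The function $G$ decreases from $G(-1)=0$ to $G(1)=-1/2$, and $g=-2G'$ is a positive probability density on $(-1,1)$. Integration by parts gives
$$
E(n)=\int_0^1E(ny)\big(g(y)-g(-y)\big)\,dy+O(1).
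$$
Here $\kappa:=\int_0^1|g(y)-g(-y)|\,dy<1$. Since the gaps in $\cK$ are bounded, it follows that $\sup_{[0,x]}|E|\le\kappa\sup_{[0,x]}|E|+C$ for all $x$. So $E$ is bounded, which proves item 1.

{\bf 3.} Under (a) or (c), Proposition~\ref{prMacro} applies with any $R\to\infty$. Together with $r\le s+d$, it gives $r(t)\sim s(t)$ and $\#\{k>0:t_k\le t\}\sim s(t)/L$. Hence
$$
\cB(t)=p(r(t))-s(t)/L+o(\sqrt t).
$$
As $p$ is monotone, (a) and (c) are equivalent. If they hold, then Proposition~\ref{prMacro} also shows that, for each $\ep>0$, all but $o(R)$ of the $p(R)\sim R/L$ switching nodes in $(0,R)$ satisfy $|t_k-ak^2|\le\ep R^2$. This gives (b).

Finally, assume (b). For each $\ep>0$, only $o(\sqrt t)$ pending holes at the moment $t$ lie below $(1-\ep)s(t)$. Since $r\le s+d$, we get (c). \qed

\section{Proof of the main result: Theorem~\ref{thMain}}\label{secProof}

By Theorem~\ref{thCriteria}, item 1 will follow once we bound the delays for small $h$.

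\subsection{Barriers}

For $m\ge1$, set $\beta_m(t)=\nabla u_{m-1}(t)-\Theta_m(t)$. We call $m$ a \emph{shield} at the moment $t$ if $\beta_m(t')\ge3/5$ for some $t'\le t$.

Take $j=-m$ in the definition of $\Theta_m$. By symmetry and~\eqref{eqw},
\begin{equation}\label{eqMass}
\Theta_m(t)\ge\frac12\sum_{|n|<m}w_n(t)\ge\nabla u_{m-1}(t)+\#\{0<n<m:\ t_n\ge t\}-hm.
\end{equation}
We also record the identity
\begin{equation}\label{eqSlope}
\nabla u_{m-1}=\nabla u_{k-1}+\sum_{m\le n<k}(H_n-w_n),\qquad m<k.
\end{equation}

\begin{lemma}\label{lBarrier}
Let $0<h\le1/10$ and $J=\lceil1/h\rceil$. Let $m$ be a shield at the moment $t$.
\begin{enumerate}
\item No positive node in $[m-J,m)$ switches after $t$.
\item If all nodes in $(m,m+J]$ have switched by the moment $t$, then $m$ does not switch after $t+2(J+1)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf 1.} Let $\beta_m(t')\ge3/5$ with $t'\le t$. Define $\psi$ on $[-m,m]$ by
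$$
\psi_m=0,\qquad\nabla\psi_{m-1}=3/5,\qquad\Delta\psi_n=-H_n(t')\quad(|n|<m).
$$
Then $y=u(t')-\psi$ satisfies $\Delta y=w(t')$ and $\nabla y_{m-1}\ge\Theta_m(t')$. Hence, for $-m\le j<m$,
$$
y_j=y_m-(m-j)\nabla y_{m-1}+\sum_{j<n<m}(n-j)w_n(t')\le y_m\le0.
$$
Since $u$ is even, the case $j=-m$ also gives $\psi_{-m}\ge0$. As $H_n$ is nonincreasing, $\psi$ is a supersolution at all later times, with nonnegative boundary values. So $u\le\psi$ on $[-m,m]$ at all times after $t'$. Finally, $\Delta\psi\le h$ gives $\psi_{m-j}\le-\frac35j+\frac h2j(j-1)<0$ for $1\le j\le\min\{J,m\}$. This proves item 1.

{\bf 2.} Extend $\psi$ by $\psi_{m+j}=-\frac25j+\frac h2j(j-1)$ for $1\le j\le J$. Then $\Delta\psi_m=-1$, $\Delta\psi=h$ on $(m,m+J)$, and
$$
\ep:=\psi_{m+J}/(J+1)\in[1/22,1/10].
$$
The functions $y_j(\sigma)=\psi_{m-1+j}-u_{m-1+j}(t+\sigma)$, $0\le j\le J+1$, form a supersolution of the discrete heat equation. They satisfy $y_0\ge0$ by step 1 and $y_j\ge\psi_{m-1+j}$ because $u\le0$.

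The sequence $\ep j-\psi_{m-1+j}$ equals $\ep$ at $j=1$ and $0$ at $j=J+1$, and its increments are at most $1$ in absolute value. So it is at most $\min\{j,J+1-j\}\le J\sin\frac{\pi j}{J+1}$. By the comparison principle,
$$
y_j(\sigma)\ge\ep j-Je^{-\kappa\sigma}\sin\frac{\pi j}{J+1},\qquad \kappa=2-2\cos\frac\pi{J+1}\ge\frac4{(J+1)^2}.
$$
For $\sigma\ge2(J+1)^2$, we obtain $-u_m(t+\sigma)=y_1(\sigma)\ge\ep-\pi e^{-8}>0$.
\end{proof}

\subsection{Boundedness of the delays}

We first control the initial stage, and then show that every long-lived hole is a shield.

\begin{lemma}\label{lStart}
There is $K_1$ such that, for all sufficiently small $h\ge0$, the number of holes is at most $K_1$ as long as $hr(t)\le1$.
\end{lemma}
\begin{proof}
Otherwise, there are sequences $K\to\infty$ and $h\to0$ such that the number of holes first exceeds $K$ at a moment $T$ with $hr(T)\le1$. This moment is leading, and $T\to\infty$. By Proposition~\ref{prMacro}, there are $o(\sqrt T)$ holes at $T$. So $K=o(\sqrt T)$, and Proposition~\ref{prFront} allows us to take $N=K$. By Lemma~\ref{lType}, the limit has type $2$ up to $0$.

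For $m=r(T)$, we have $\nabla u_{m-1}(T)\ge0$, and $\hat z(0,0)=0$. Now~\eqref{eqMass} and Lemmas~\ref{lKey} and~\ref{lTheta} give
$$
K-1\le\Theta_m(T)\le\big(2^{-1/3}+o(1)\big)K,
$$
which is impossible.
\end{proof}

\begin{lemma}\label{lShield}
For each $K$, there is $J_0$ such that the following holds for all sufficiently small $h\ge0$. If $\cB\le K$ on $[0,T)$, then every hole $m\in[J_0,r(T)-J_0]$ at the moment $T$ is a shield at this moment.
\end{lemma}
\begin{proof}
Otherwise, there is a sequence of counterexamples with $h\to0$, $m\to\infty$, and $r(T)-m\to\infty$. They remain counterexamples if we decrease $T$, as long as $r(T)-m\to\infty$. By~\eqref{eqUniform}, we may thus assume that $s(T)-m\to\infty$ so slowly that
$$
(s(T)-m)(h+m^{-1/2})\to0.
$$
Take $N=1$. Then $\ell$ is comparable to $\sqrt m$, and $m=s(T)+o(\ell)$.

Let $A,k,t$ be given by Lemma~\ref{lAtom}. At least $A$ nodes of $[m,k)$ have $H_n(t)=1$, namely $m$ and the $A-1$ nodes from that lemma. By~\eqref{eqSlope} and~\eqref{eqMajorant},
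$$
\nabla u_{m-1}(t)\ge A-(k-m)(h+C/\ell)-o(1)=A-o(1).
$$
Hence $\beta_m(t)\ge(1-2^{-4/3})A-o(1)$. Since $1-2^{-4/3}=0.603\ldots>3/5$, the node $m$ is a shield. This is a contradiction.
\end{proof}

\begin{proof}[Proof of item 1 of Theorem~\ref{thMain}]
{\bf 1.} Let $h=0$. Then $\cB\le K_1$ by Lemma~\ref{lStart}, and there are no shields by~\eqref{eqMass}. By Lemma~\ref{lShield}, every hole $m\ge J_0$ is within $J_0$ of the front. The jumps of $r$ are bounded by~\eqref{eqUniform}, so the delays are bounded.

{\bf 2.} Let $h>0$. Set $\Lambda=2+2/\sqrt a$ and fix $K$ such that
\begin{equation}\label{eqK}
K_1+\tfrac45(K+1)+\Lambda+2<K.
\end{equation}
Take $C_K$ from~\eqref{eqUniform} and $J_0$ from Lemma~\ref{lShield}. We claim that, for small $h$,
\begin{equation}\label{eqDelay}
\begin{gathered}
\text{if $\cB\le K$ on $[0,T)$ and $m\ge J_0$ is a pending hole at $T$,}\\
\text{then $r(T)-m\le\Lambda/h$.}
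\end{gathered}
\end{equation}
Let $t$ be the first moment with $r(t)\ge m+J+J_0$. If $t>T$, the claim is clear. Otherwise, Lemma~\ref{lShield} shows that $m$ and all holes in $(m,m+J]$ are shields at $t$. Since $m$ switches after $t$, item 1 of Lemma~\ref{lBarrier} shows that there are no such holes. Item 2 then gives $T<t_m\le t+2(J+1)^2$. By~\eqref{eqUniform}, $s(t)\le m+J+J_0+C_K$. Therefore,
$$
r(T)\le s(T)+d\le m+J+J_0+C_K+\sqrt{2/a}\,(J+1)+d\le m+\Lambda/h.
$$

{\bf 3.} We now show that $\cB\le K$ at all times if $h$ is small. Otherwise, for a sequence $h\to0$, let $T$ be the first moment with $\cB(T)>K$. It is leading, and $r(T)>1/h$ by Lemma~\ref{lStart}. We split the pending holes at $T$ into three groups.

The first group consists of those below $J_0$. By~\eqref{eqUniform}, there is an earlier moment at which $J_0\le r\le1/h$. So this group has at most $K_1$ elements.

The second group consists of the shields $m\ge J_0$. They are more than $1/h$ apart by Lemma~\ref{lBarrier}, and they lie within $\Lambda/h$ of $r(T)$ by~\eqref{eqDelay}. So there are at most $\Lambda+1$ of them.

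The remaining holes lie within $J_0$ of $r(T)$ by Lemma~\ref{lShield}. Let $m$ be the smallest of them and $i$ their number. By~\eqref{eqSlope} with $k=r(T)$ and by~\eqref{eqMajorant}, we have $\nabla u_{m-1}(T)\ge i-o(1)$. Lemmas~\ref{lType}--\ref{lTheta} with $N=1$ give
$$
\Theta_m(T)\le2^{-4/3}(2K+2)+o(1)\le\tfrac45(K+1).
$$
Since $m$ is not a shield, $i\le\frac45(K+1)+1$.

By~\eqref{eqK}, the three bounds contradict $\cB(T)>K$.

{\bf 4.} Thus, for small $h$, both~\eqref{eqDelay} and~\eqref{eqUniform} hold for all $T$. Together they bound the delays.
\end{proof}

\subsection{The case $h_2=0$}

Here we prove item 2. Let $h=0$ and write $t_n=an^2+\omega_n$ for $n\in\cK$. We know that the delays are bounded and that $\omega_n=O(n)$.

{\bf 1.} Apply Lemma~\ref{lAtom} with any $T\to\infty$. By~\eqref{eqMass} with $m=k$,
$$
A-1+\#\{n>0:\ n\notin\cK\}\le2^{-4/3}A.
$$
Hence $A=1$, every node switches, and $q\le2^{-4/3}$. If $T$ is leading, then Lemma~\ref{lTheta} and~\eqref{eqMass} with $m=r(T)$ show that $t_n<T$ for $0\le n<r(T)$. So all large nodes are leading.

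Now take $T=t_n+n$ with $n\to\infty$, and let $\sigma_j=\lim\tau(t_{n-j})$. The points $\sigma_0>\sigma_1>\dots$ are consecutive unit atoms of $\nu$. Integrating~\eqref{eqFlux} as in Lemma~\ref{lKey}, we get
\begin{equation}\label{eqOsc}
\lim\frac{\omega_n-\omega_{n-j}}{2an}=\sigma_0-\sigma_j-j=2q(0,\sigma_0)-2q(0,\sigma_j).
\end{equation}
By~\eqref{eqFlux}, $\hat z_{\tau\tau}=-\Gamma_{xx}*\nu$. Hence $\hat z(0,\sigma_{j+1}+\sigma)+\sqrt{\sigma/\pi}$ is convex for $0\le\sigma\le\sigma_j-\sigma_{j+1}$. We bound this function by its chord and use~\eqref{eqDir}. This gives
$$
q(0,\sigma_j)\ge\frac1{2\pi}\int_0^1\frac{\sqrt x-x}{(1-x)^{3/2}}\,dx=\frac2\pi-\frac12.
$$
Together with~\eqref{eqOsc} and $q\le2^{-4/3}$, it follows that
\begin{equation}\label{eqD}
D:=\sup_{j\ge1}\ \limsup_{n\to\infty}\frac{|\omega_n-\omega_{n-j}|}{2an}\le2^{-1/3}-\frac4\pi+1<0.53.
\end{equation}
In particular, for large $n$ and $|k|<n$, the difference $t_n-t_k$ is comparable to $\theta_{nk}:=a(n^2-k^2)$.

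{\bf 2.} We expand the equality $u_n(t_n)=0$, as in~\cite{GT18}. By~\eqref{eqA5}, replacing $\Gr$ by $Y$ in~\eqref{eqSol} changes the sum by a constant plus $o(1)$. By Taylor's formula,
$$
Y(n-k,t_n-t_k)=Y(n-k,\theta_{nk})+\Gamma(n-k,\theta_{nk})(\omega_n-\omega_k)-\rho_{nk},
$$
where $|\rho_{nk}|\le C(\omega_n-\omega_k)^2\theta_{nk}^{-3/2}$.

The functions $Y(1-y,a(1-y^2))$ and $\Gamma(1-y,a(1-y^2))$ are flat at $y=-1$ and expand in powers of $\sqrt{1-y}$ at $y=1$. By~\eqref{eqU}, their integrals over $(-1,1)$ are $\lambda a-c$ and $\lambda$. In the Euler--Maclaurin formula for such functions~\cite{Navot}, a term $(1-y)^\sigma$ adds $\zeta(-\sigma)n^{-1-\sigma}$ to the Riemann sum with step $1/n$. Thus
\begin{align*}
\sum_{|k|<n}Y(n-k,\theta_{nk})&=(\lambda a-c)n^2+\zeta(-\tfrac12)\sqrt{2an/\pi}+\mathrm{const}+o(1),\\
\sum_{|k|<n}\Gamma(n-k,\theta_{nk})&=\lambda+\zeta(\tfrac12)(8\pi an)^{-1/2}+O(n^{-3/2}).
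\end{align*}
Set $\kappa_0=-\zeta(1/2)=1.460\ldots$ and $Q_n=\sqrt{8\pi an}\sum_{|k|<n}\rho_{nk}$. With some constant $c_1$, we obtain
\begin{equation}\label{eqAbel}
\frac{\kappa_0\omega_n+Q_n}{\sqrt{8\pi an}}+\sum_{|k|<n}\Gamma(n-k,\theta_{nk})\,\omega_k=\zeta(-\tfrac12)\sqrt{2an/\pi}+c_1+o(1),
\end{equation}
\begin{equation}\label{eqQ}
|Q_n|\le\frac Cn\sum_{j=1}^n\frac{(\omega_n-\omega_{n-j})^2}{j^{3/2}}.
\end{equation}

{\bf 3.} For $0<k<n$, we have
$$
\Gamma(n-k,\theta_{nk})+\Gamma(n+k,\theta_{nk})=\frac{\varphi(k/n)}{\sqrt{8\pi an(n-k)}},
$$
where $\varphi$ is smooth on $[0,1]$ and $\varphi(1)=1$. Set $\kappa_j=j^{-1/2}$ for $j\ge1$. Then~\eqref{eqAbel} becomes
$$
\sum_{j=0}^n\kappa_j\omega_{n-j}=f_n-Q_n+o(\sqrt n),\qquad
f_n=4a\zeta(-\tfrac12)n+c_1\sqrt{8\pi an}+\sum_{0<k<n}\frac{1-\varphi(k/n)}{\sqrt{n-k}}\,\omega_k.
$$
Let $M_n=1+\max_{1\le k\le n}|\omega_k|/\sqrt k$. The derivative of the last kernel with respect to $n$ is $O(n^{-1}(n-k)^{-1/2})$. Hence $|f_n-f_{n-1}|\le CM_n$.

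Since $\kappa_0>\sqrt2$, the sequence $\kappa_j$ is log-convex. By Kaluza's theorem~\cite{Kaluza},
$$
\Big(\sum_{j\ge0}\kappa_j\xi^j\Big)^{-1}=\kappa_0^{-1}\Big(1-\sum_{j\ge1}\pi_j\xi^j\Big)\quad\text{with }\pi_j\ge0.
$$
Here $\sum\pi_j=1$ because $\sum\kappa_j=\infty$. Let $\cR$ denote convolution with the coefficients of this series, all sequences being zero for $n\le0$. Then
\begin{equation}\label{eqResolvent}
\omega_n=(\cR f)_n-(\cR Q)_n+o(\sqrt n).
\end{equation}
The partial sums $e_j$ of these coefficients are nonnegative and nonincreasing, and $\sum_{i\le j}\kappa_ie_{j-i}=1$. So $e_j\le C(j+1)^{-1/2}$. Writing $(\cR f)_k=\sum_ie_i(f_{k-i}-f_{k-i-1})$, we obtain
\begin{equation}\label{eqRf}
|(\cR f)_k-(\cR f)_{k-j}|\le CM_n\sqrt j\qquad(0\le j\le k\le n).
\end{equation}

{\bf 4.} We show that $D=0$. Set $\delta_{nj}=(\omega_n-\omega_{n-j})/(2an)$. For fixed $j$, we compute $\rho_{n,n-j}$ from $Y(0,t)=\sqrt{t/\pi}$ up to $o(\sqrt n)$, while $\rho_{n,j-n}\to0$. The tails are controlled as in~\eqref{eqQ}. This gives
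$$
\frac{Q_n}{2an}=\sum_{j=1}^n\frac{(\sqrt{j+\delta_{nj}}-\sqrt j)^2}{\sqrt j}+o(1).
$$
By~\eqref{eqD}, all limit points of this sequence lie between $0$ and $\zeta(3/2)D^2(1+\sqrt{1-D})^{-2}\le D^2$. Hence $\limsup|(\cR Q)_n|/(2an)\le D^2/\kappa_0$. Since $M_n=O(\sqrt n)$, relations~\eqref{eqResolvent} and~\eqref{eqRf} yield $D\le2D^2/\kappa_0\le0.73D$. So $D=0$.

{\bf 5.} Now~\eqref{eqQ} and dominated convergence give $Q_n=o(M_n\sqrt n)$. Consider the functions $x\mapsto\omega_{\lfloor nx\rfloor}/(M_n\sqrt n)$ on $[0,1]$. By~\eqref{eqResolvent} and~\eqref{eqRf}, every subsequence of them has a further subsequence that converges uniformly to a continuous function $\eta$ with $|\eta(x)|\le\sqrt x$. Let $M_\infty=\lim M_n\in[1,\infty]$. Passing to the limit in~\eqref{eqAbel}, we get
$$
\int_{-x}^x\Gamma(x-y,a(x^2-y^2))\,\eta(|y|)\,dy=\frac{\zeta(-1/2)}{M_\infty}\sqrt{\frac{2ax}\pi},\qquad 0<x\le1.
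$$
By scaling, $-b_*\sqrt x/M_\infty$ solves the same equation. Let $\eta_0$ be the difference of the two solutions. The potential $\Gamma*(\eta_0(|y|)\mu_*)$ is continuous for $t\le a$, and it vanishes for $t=0$ and on the parabola $t=ax^2$. By the maximum principle, it vanishes identically. Hence $\eta_0=0$.

If $M_\infty=\infty$, then $\eta=0$. But along the indices with $M_n=1+|\omega_n|/\sqrt n$, we would have $|\eta(1)|=1$. So $M_\infty$ is finite, and $\omega_n/\sqrt n\to-b_*$. This completes the proof of Theorem~\ref{thMain}. \qed

\appendix
\section{Discrete heat kernel and Green function}\label{secAppendix}

The discrete heat kernel is
$$
P_n(t)=\frac1{2\pi}\int_{-\pi}^\pi e^{-2t(1-\cos\theta)}e^{in\theta}\,d\theta,\qquad t>0.
$$
It is positive and has total mass $1$. Direct estimation of this integral and integration by parts give the standard bounds
\begin{equation}\label{eqA1}
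P_n(t)\le\frac C{\sqrt t},\qquad|\nabla P_n(t)|\le\frac{C(|n|+1)}{(n^2+t)^{3/2}},\qquad|\dot P_n(t)|\le\frac C{(n^2+t)^{3/2}}.
\end{equation}
Expanding $\cos\theta$ gives the local limit theorem: uniformly in $n$, as $t\to\infty$,
\begin{equation}\label{eqA2}
P_n(t)=\Gamma(n,t)+\frac t{12}\Gamma_{xxxx}(n,t)+O(t^{-5/2}),\qquad\nabla P_n(t)=\Gamma_x(n,t)+O(t^{-3/2}).
\end{equation}
Together with positivity, it shows that, for each $\delta>0$, there is $c_\delta>0$ such that
\begin{equation}\label{eqA3}
P_n(t)\ge c_\delta\,t^{-1/2}\qquad\text{for }t\ge\delta(1+n^2).
\end{equation}
For the Green function $\Gr_n(t)=\int_0^tP_n(\sigma)\,d\sigma$, we use the estimates of Gurevich stated in~\cite[Proposition A.1]{GT17}: for $n\ge0$ and $t\ge1$,
\begin{equation}\label{eqA4}
|\Gr_n(t)-Y(n,t)|\le Ct^{-1/2},\qquad\Big|\nabla\Gr_n(t)+\frac12\erfc\frac n{2\sqrt t}\Big|\le Ct^{-1/2}.
\end{equation}
Note that $Y_x(x,t)=-\frac12\erfc(x/(2\sqrt t))$ for $x>0$. Since $\Gr_n$ is even in $n$ and $0\le\Gr_n(t)\le t$, the gradient $\nabla\Gr_n(t)$ is bounded for all $n$ and $t$. Finally, the first estimate in~\eqref{eqA4} implies $\Gr_n(t)-Y(n,t)=\int_t^\infty(\Gamma(n,\sigma)-P_n(\sigma))\,d\sigma$. By~\eqref{eqA2},
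\begin{equation}\label{eqA5}
\Gr_n(t)=Y(n,t)+t^{-1/2}\Phi(n/\sqrt t)+O(t^{-3/2})
\end{equation}
with a bounded continuous function $\Phi$.

\end{document}
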